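\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\title{A Nash--Kuiper theorem for timelike hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be an orientable pseudo-Riemannian $n$-manifold of index $s\geq1$. We show that a $C^1$ immersion of $M$ into the flat space of dimension $n+1$ and index $s$ is a locally uniform limit of isometric immersions if and only if its induced metric is at most $g$ on every tangent vector. The isometric immersions can be taken of class $C^{1,\alpha}$ for any $\alpha<1/(2n-1)$. It follows that an orientable spacetime is an immersed $C^1$ hypersurface of Minkowski space exactly when it is parallelizable and has a steep function. In particular, every orientable globally hyperbolic spacetime of dimension four immerses isometrically in five-dimensional Minkowski space, in $C^{1,\alpha}$ for any $\alpha<1/7$.
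\end{abstract}

\maketitle

\section{Introduction}

A classical problem in Lorentzian geometry asks which spacetimes are submanifolds of a flat space, and in which codimension. Let $\R^d_s$ be the space of vectors $z=(z^+,z^-)\in\R^{d-s}\times\R^s$ with the metric
\[
h(z,z)=\langle z,z\rangle=|z^+|^2-|z^-|^2,
\]
so that $\R^d_1$ is Minkowski space. A $C^1$ map $u$ from a pseudo-Riemannian $n$-manifold $(M,g)$ to $\R^d_s$ is \emph{isometric} if $u^*h=g$, that is,
\begin{equation}\label{e:iso}
\langle\partial_iu,\partial_ju\rangle=g_{ij},\qquad 1\leq i,j\leq n.
\end{equation}

Smooth solutions exist in large codimension. Clarke \cite{Clarke} and Greene \cite{Greene} proved this for targets of large index. M\"uller and S\'anchez \cite{MS} showed that a spacetime embeds isometrically in some Minkowski space if and only if it has a \emph{steep function}, meaning a smooth $T$ with $g^{-1}(dT,dT)\leq-1$. They also showed that every globally hyperbolic spacetime has one. In codimension one the Gauss equations are a strong obstruction: a four-dimensional vacuum spacetime that is a smooth hypersurface of a flat space is itself flat \cite{Kasner,Szekeres}.

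For Riemannian metrics, the theorem of Nash \cite{Nash} and Kuiper \cite{Kuiper} says that curvature obstructions disappear in the class $C^1$, already in codimension one. This paper proves the corresponding theorem for indefinite metrics.

\subsection{Isometries of low regularity: known results}

Gromov \cite[\S2.4.9]{Gromov} proved an $h$-principle for $C^1$ solutions of \eqref{e:iso} when the normal spaces contain both positive and negative directions. No shortness condition is needed there, but the codimension is at least two. Boukholkhal \cite{Bouk} treated compact \emph{spacelike} submanifolds with a timelike normal, which covers definite metrics $g$. One can also combine a steep function $T$ with the Nash--Kuiper theorem for the Riemannian metric $g+4\,dT^2$. This requires $n+1$ space dimensions, so the codimension is again at least two. To our knowledge, hypersurfaces with an indefinite metric have not been treated, even in the class $C^1$.

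The H\"older theory concerns Riemannian metrics. In codimension one, flexibility in $C^{1,\alpha}$ was proved for $\alpha<1/(n^2+n+1)$ by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}, for $\alpha<1/(n^2-n+1)$ by Cao, Hirsch and Inauen \cite{CHI}, and for $\alpha<1/(2n-1)$ by Inauen \cite{Inauen}. These theorems are stated on bounded domains. For compact manifolds see \cite{CS}, and for curved Riemannian targets see \cite{IL}.

\subsection{Statement of the results}

Manifolds are connected, have no boundary and have dimension $n\geq2$. Metrics are smooth. We call $u$ \emph{short} if $g-u^*h$ is positive semidefinite, and \emph{strictly short} if it is positive definite. In the Lorentzian case a short map does not decrease proper time. The condition is also imposed on spacelike vectors.

\begin{theorem}\label{t:main}
Let $(M,g)$ be an orientable pseudo-Riemannian $n$-manifold of index $s\geq1$, and let $\underline u:M\to\R^{n+1}_s$ be a smooth strictly short immersion. For every
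\[
0<\alpha<\frac1{2n-1}
\]
and every positive continuous function $\varepsilon$ on $M$, there is an immersion $u\in C^{1,\alpha}_{\mathrm{loc}}(M,\R^{n+1}_s)$ with
\[
u^*h=g\qquad\text{and}\qquad|u-\underline u|<\varepsilon.
\]
If $\underline u$ is a proper embedding, then $u$ can be taken to be one.
\end{theorem}

In the Riemannian case shortness is necessary because it is a convex condition on $Du$. Here it is not convex, and isometric maps need not have bounded derivatives. It is nevertheless necessary, in every codimension.

\begin{theorem}\label{t:necessary}
Let $g$ have index $s$, and let $u_k:M\to\R^d_s$ be $C^1$ isometric immersions converging locally uniformly to $u$. Then $u^*h\leq g$ at every point where $u$ is differentiable.
\end{theorem}

\begin{corollary}\label{c:closure}
Let $(M,g)$ and $\alpha$ be as in Theorem \ref{t:main}. A $C^1$ immersion $M\to\R^{n+1}_s$ is a locally uniform limit of isometric immersions of class $C^1$, or of class $C^{1,\alpha}_{\mathrm{loc}}$, if and only if it is short.
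\end{corollary}

\begin{corollary}\label{c:spacetime}
For an orientable Lorentzian $n$-manifold $(M,g)$ the following are equivalent:
\begin{enumerate}
\item there is a $C^1$ isometric immersion $M\to\R^{n+1}_1$;
\item for every $\alpha<1/(2n-1)$ there is one of class $C^{1,\alpha}_{\mathrm{loc}}$;
\item $M$ is parallelizable and has a steep function.
\end{enumerate}
In particular, every orientable globally hyperbolic spacetime of dimension four has an isometric immersion into $\R^5_1$ of class $C^{1,\alpha}_{\mathrm{loc}}$, for every $\alpha<1/7$. If it has a compact Cauchy surface that embeds in $\R^4$, the immersion can be taken to be a proper embedding.
\end{corollary}

\begin{remark}
The corollary applies to the Kruskal spacetime and to the exterior of a Kerr black hole, which have no smooth isometric immersion into $\R^5_1$. The target dimension is optimal for every non-flat metric. We do not claim that the H\"older exponent is optimal.
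\end{remark}

\begin{remark}
Increasing proper time is not enough for approximation. The map $x\mapsto(0,2x)$ from $\R^n_1$ to $\R^{n+1}_1$ lengthens every timelike curve. By Theorem \ref{t:necessary} it is not a limit of $C^1$ isometric immersions.
\end{remark}

\subsection{Main ideas}

\subsubsection{Indefinite metrics}
The plane in which Kuiper's corrugation takes place may now be spacelike, null or Lorentzian, and its type may change from point to point. Lemma \ref{l:kuiper} gives one formula for all three cases. Moreover, $M$ is never compact, and $u^*h$ does not control $|Du|$. The constants therefore degenerate at infinity, and we let the corrugations spread outwards slowly, with cutoffs in the spirit of \cite{CS}. On the other hand, $M$ always has a local diffeomorphism to $\R^n$, so no gluing of charts is needed.

\subsubsection{One row at a time}
As in \cite{Inauen}, we correct the deficit $g-u^*h$ row by row. In our scheme the $q$-th step removes the row $i\equiv q \pmod n$, with frequency $\lambda_q=L\lambda_{q-1}$ in the variable $x_i$. Its squared amplitude is $\rho_q\approx\lambda_q^{-2\beta}$. The off-diagonal entries are produced by slowly varying phase shifts of $2n-2$ harmonics.

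The oscillating part of the quadratic term is removed by the integration by parts of \cite{CHI}, with the small tangential ansatz of \cite{LP,CHI}. The largest remaining error comes from the curvature of the preceding corrugation. It is diagonal and has size $(\rho_q\rho_{q-1})^{1/2}/L$. Its row is corrected at most $n-1$ steps later, so it must be smaller than $\rho_{q+n-1}$. This is the condition $\beta<1/(2n-1)$.

\subsubsection{Necessity}
In a chart, the graph of a short map is a non-positive submanifold of maximal dimension for the difference of two flat metrics. Exchanging variables, as in Minty's treatment of monotone maps \cite{Minty}, turns it into a $1$-Lipschitz graph. That property survives uniform limits.

\subsection{Structure of the paper}
Section \ref{s:prelim} contains preliminary lemmas and Section \ref{s:iter} the two kinds of corrugation. Theorem \ref{t:main} is proved in Section \ref{s:main}, and the other results in Section \ref{s:rest}.

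\subsection{Notation}
Absolute values are Euclidean norms or the associated operator norms. We write $a\odot b=\sym(a\otimes b)$. For $p\in\mathbb Z$, $e_p$ is the standard basis vector of $\R^n$ whose index is congruent to $p$ modulo $n$. For a positive function $m$ and a number $\mu\geq1$, the notation
\[
F\prec_k(m,\mu)\qquad\text{means}\qquad|\partial^\gamma F(x)|\leq C\,m(x)\,\mu^{|\gamma|}\quad\text{for }|\gamma|\leq k.
\]
These bounds are pointwise. Under products the weights $m$ multiply.

\section{Preliminaries}\label{s:prelim}

\subsection{Frames and global coordinates}

\begin{lemma}\label{l:chart}
Let $M$ be orientable, let $g$ have index $s\geq1$, and let $u:M\to\R^{n+1}_s$ be a short $C^1$ immersion. Then every form $G$ with $u^*h\leq G\leq g$ is nondegenerate of index $s$. Moreover, $M$ is noncompact and parallelizable.
\end{lemma}

\begin{proof}
The differential $du$ maps a $g$-negative $s$-plane to an $h$-negative $s$-plane. The orthogonal complement of the latter in $\R^{n+1}_s$ is positive definite. So $u^*h$ is nondegenerate of index $s$. The claim about $G$ follows from the monotonicity of eigenvalues.

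The same observation shows that $u^-:M\to\R^s$ is a submersion, so $M$ is noncompact. The bundle $\mathcal E=\ker du^-$ is orientable and has rank $n-s$. The map $du^+$ embeds it in the trivial bundle of rank $n-s+1$. Hence $\mathcal E\oplus\R$ is trivial, and so is $TM\cong\mathcal E\oplus\R^s$.
\end{proof}

A noncompact parallelizable $n$-manifold has a smooth immersion $x:M\to\R^n$, by a theorem of Hirsch \cite{Hirsch}. Until the end of Section \ref{s:main} we fix such a map. Derivatives, matrices, small balls and convolutions all refer to these coordinates.

Let $P$ be an $(n+1)\times n$ matrix such that $G=P^thP$ is nondegenerate of index $s$. Define $T=T(P)$ and $\zeta=\zeta(P)$ by
\[
T=PG^{-1},\qquad P^th\zeta=0,\qquad\langle\zeta,\zeta\rangle=1,\qquad\det(P,\zeta)>0.
\]
Then $P^thT=\Id$ and $T^thT=G^{-1}$. The functions $T$ and $\zeta$ are smooth in $P$. They and their derivatives are bounded in terms of $|P|$ and $|G^{-1}|$.

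\begin{lemma}\label{l:embed}
Let $v:M\to\R^{n+1}$ be a smooth proper embedding, $\Pi$ a continuous field of left inverses of $Dv$, and $K'$ a continuous function. There is a positive continuous function $\eta\leq1$ such that every $C^1$ map $v'$ with
\[
|v'-v|\leq\eta,\qquad|Dv'|\leq K',\qquad|\Pi Dv'-\Id|\leq\tfrac12
\]
is a proper embedding.
\end{lemma}

\begin{proof}
Cover $M$ by balls $U$ so small that $|\Pi(x_U)Dv'-\Id|\leq3/4$ on $U$ for all such $v'$, where $x_U$ is the centre. Then $v'$ is an injective immersion on each $U$. Let $d(x)$ be the infimum of $|v(x)-v(y)|$ over all $y$ that lie in no common ball with $x$. Since $v$ is an embedding, $d$ is locally bounded away from zero. If $\eta\leq\min\{1,d/3\}$, then $v'$ is injective and proper.
\end{proof}

\subsection{Mollification}
Fix an integer $N\geq1$ and a kernel $\varphi\in C_c^\infty(B_1)$ of integral one whose moments of orders $1,\dots,N$ vanish. Let $\tilde F$ be the convolution of $F$ with this kernel at scale $1/\mu$. With suprema taken over $B_{1/\mu}(x)$, we have
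\begin{equation}\label{e:moll}
|\partial^\gamma\tilde F(x)|\leq C\mu^{|\gamma|}\sup|F|,\qquad
|\partial^\gamma(F-\tilde F)(x)|\leq C\mu^{|\gamma|-N}\sup|D^NF|.
\end{equation}
The first bound holds for every $\gamma$. The second holds for $|\gamma|\leq N$, by Taylor's formula.

\subsection{Integration by parts}
The next lemma is an explicit form of two rounds of the procedure in \cite[Section 2]{CHI}. A bar denotes the mean over $\theta\in\R/2\pi\mathbb Z$.

\begin{lemma}\label{l:ibp}
Let $\lambda\geq\mu\geq1$ and let $\delta$ be a positive function. Let $\Gamma(x,\theta)$ be a trigonometric polynomial in $\theta$ of degree at most $2n$, with coefficients $\prec_{N+2}(\delta^{1/2},\mu)$. Then there is an $\R^n$-valued trigonometric polynomial $Y(x,\theta)$ of degree at most $4n$, with coefficients $\prec_{N+1}(\delta,\mu)$, such that
\[
f=\lambda^{-1}\Gamma(x,\lambda x_i)\qquad\text{and}\qquad y=\lambda^{-1}Y(x,\lambda x_i)
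\]
satisfy
\[
\nabla f\otimes\nabla f+2\sym Dy=\overline{\Gamma_\theta^2}\;e_i\otimes e_i+\frac2\lambda\,e_i\odot\overline{\Gamma_\theta\nabla_x\Gamma}+R,
\]
where $R\prec_N(\delta\mu^2/\lambda^2,\lambda)$. The fields $y$ and $R$ vanish outside the supports of the coefficients of $\Gamma$.
\end{lemma}

\begin{proof}
Put $S=\Gamma_\theta^2$ and $Q=2\Gamma_\theta\nabla_x\Gamma$. Since $\nabla f=\Gamma_\theta e_i+\lambda^{-1}\nabla_x\Gamma$,
\[
\nabla f\otimes\nabla f=S\,e_i\otimes e_i+\lambda^{-1}e_i\odot Q+\lambda^{-2}\nabla_x\Gamma\otimes\nabla_x\Gamma.
\]
For a periodic function $F$ let $IF$ be the primitive of $F-\overline F$ with mean zero. Set
\[
2Y=-(IS)\,e_i+\lambda^{-1}\big(\nabla_xI^2S-IQ\big).
\]
In $2\sym Dy=2Y_\theta\odot e_i+2\lambda^{-1}\sym D_xY$, the two terms $\pm\lambda^{-1}e_i\odot\nabla_xIS$ cancel. What remains is
\[
-(S-\overline S)\,e_i\otimes e_i-\lambda^{-1}e_i\odot(Q-\overline Q)+\lambda^{-2}\sym D_x\big(\nabla_xI^2S-IQ\big).
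\]
Adding the two expressions gives the identity, with $R$ the sum of the terms that carry $\lambda^{-2}$. The estimates follow from the Leibniz rule.
\end{proof}

\section{Iteration propositions}\label{s:iter}

\subsection{Adding one primitive metric}

\begin{lemma}\label{l:kuiper}
There is an absolute constant $\sigma_0\in(0,1/8)$ with the following property. Let $u:M\to\R^{n+1}_s$ be smooth, with $G=u^*h$ nondegenerate of index $s$. Let $\xi\in\R^n$ be a unit vector, and let $a\in C_c^\infty(M)$ satisfy $a^2|G^{-1}|\leq\sigma_0$. Then there are smooth maps $u_\lambda$, equal to $u$ outside the support of $a$, such that as $\lambda\to\infty$
\begin{gather*}
u_\lambda=u+O(\lambda^{-1}),\qquad u_\lambda^*h=G+a^2\xi\otimes\xi+O(\lambda^{-1}),\\
|Du_\lambda-Du|\leq2a^2|T(Du)|+2|a|\,|\zeta(Du)|+O(\lambda^{-1}).
\end{gather*}
If $u$ is a proper embedding, then so is $u_\lambda$ for large $\lambda$.
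\end{lemma}

\begin{proof}
For $k$ near $1$ and $\sigma$ near $0$, put $z=1-2k^2\cos^2\theta$ and consider the mean of $z/(1+\sqrt{1+\sigma z})$. At $\sigma=0$ it equals $(1-k^2)/2$. By the implicit function theorem it vanishes for a smooth function $k=k(\sigma)$ with $k(0)=1$. Choose $\sigma_0$ so that this function is defined and $k^2\leq3/2$ for $|\sigma|\leq\sigma_0$.

Let $c=\xi\cdot G^{-1}\xi$, which may have either sign or vanish. With $\sigma=ca^2$ and $k=k(\sigma)$ define
\[
A=\frac{a^2z}{1+\sqrt{1+\sigma z}},\qquad B=\sqrt2\,ak\cos\theta,\qquad v=A\,T(Du)\xi+B\,\zeta(Du).
\]
Then $v(x,\theta)$ is smooth with mean zero, $|A|\leq2a^2$ and $|B|\leq2|a|$. Also
\[
2A+cA^2+B^2=a^2z+B^2=a^2.
\]
Put $u_\lambda=u+\lambda^{-1}\int_0^{\lambda\xi\cdot x}v(x,\theta)\,d\theta$. Then $Du_\lambda=Du+v\otimes\xi+O(\lambda^{-1})$, and
\[
u_\lambda^*h=G+(2A+cA^2+B^2)\,\xi\otimes\xi+O(\lambda^{-1}).
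\]
Finally, for $\Pi=G^{-1}Du^th$ we have $\Pi Du_\lambda-\Id=A\,G^{-1}\xi\otimes\xi+O(\lambda^{-1})$. The main term has norm at most $1/4$, so Lemma \ref{l:embed} applies.
\end{proof}

In the next statement it is important that $K$ does not depend on $\rho$ or $\eta$.

\begin{proposition}[Initial map]\label{p:initial}
In the setting of Theorem \ref{t:main} there are positive continuous functions $K$ and $\rho_*$ with the following property. For every smooth $0<\rho\leq\rho_*$ and every positive continuous $\eta\leq1$, there is a smooth immersion $u_0$ with
\[
|u_0-\underline u|\leq\eta,\qquad|g-u_0^*h-\rho\,\Id|\leq\eta,\qquad|Du_0|\leq K.
\]
If $\underline u$ is a proper embedding, then so is $u_0$.
\end{proposition}

\begin{proof}
Choose a smooth $\rho_*>0$ such that $g-\underline u^*h-2\rho_*\Id$ is positive definite. By Nash's decomposition \cite{Nash}, this tensor is a sum of terms $a^2\xi\otimes\xi$, with constant unit vectors $\xi$ and smooth $a$ whose supports are compact and locally finite. Take a locally finite partition of unity $\sum\chi_k^2=1$ with compact supports, and add the terms $\chi_k^2(2\rho_*-\rho)\,e_i\otimes e_i$. This gives
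\[
g-\underline u^*h-\rho\,\Id=\sum_{m\geq1}a_m^2\,\xi_m\otimes\xi_m.
\]
The supports of the $a_m$, and upper bounds for $|a_m|$, are independent of $\rho$.

The forms between $\underline u^*h$ and $g$ make up a compact set of nondegenerate forms at each point, by Lemma \ref{l:chart}. So there is a positive continuous $d$ such that all forms within distance $d$ of this set have index $s$ and locally uniformly bounded inverses. Split each term into finitely many equal parts, their number independent of $\rho$, so that $a_m^2|G^{-1}|\leq\sigma_0$ for all these forms $G$.

Now apply Lemma \ref{l:kuiper} to the terms in turn. In the $m$-th step take $\lambda$ so large that all terms $O(\lambda^{-1})$ are at most $2^{-m}\min\{\eta,d\}$. The induced metrics then stay in the range just described, so the process continues. Near each point it stops after a number of modifications that is independent of $\rho$ and $\eta$. Each modification bounds the new $|Du|$ in terms of the old one. This gives $u_0$ and $K$.

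If $\underline u$ is a proper embedding, all intermediate maps are injective, and hence so is $u_0$. It is proper because $|u_0-\underline u|\leq1$.
\end{proof}

\subsection{Adding one row}

\begin{proposition}[Step]\label{p:step}
Let $U\subset M$ be open and $1\leq i\leq n$. Let $1\leq\lambda/L\leq\mu\leq\lambda$, and let $\delta:U\to(0,L^{-4}]$. Suppose that $\tilde u$ is smooth on $U$, that $\tilde u^*h$ has index $s$ and a bounded inverse, and that
\[
D\tilde u\prec_{N+2}(1,\mu).
\]
For each $l\neq i$ let $a_{l+},a_{l-}\in C_c^\infty(U)$ satisfy $a_{l\pm}\prec_{N+2}(\delta^{1/2},\mu)$. Put
\[
b_i=\sum_{l\neq i}(a_{l+}^2+a_{l-}^2),\qquad b_l=L^{-1}(a_{l+}^2-a_{l-}^2).
\]
Then there is a smooth map $w$, supported in the union of the supports of the $a_{l\pm}$, with the following properties.
\begin{enumerate}
\item For $|\gamma|\leq N+1$ we have $|\partial^\gamma w|\leq C\delta^{1/2}\lambda^{|\gamma|-1}$. The bound improves by the factor $\mu/\lambda$ if $\partial^\gamma$ involves a variable other than $x_i$.
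\item With some $R\prec_N(\delta\mu^2/\lambda^2,\lambda)$,
\[
(\tilde u+w)^*h-\tilde u^*h=b_i\,e_i\otimes e_i+2\sum_{l\neq i}b_l\,e_i\odot e_l-2\langle w,D^2\tilde u\rangle+R.
\]
\end{enumerate}
The constants depend only on $n$, $N$ and the constants in the hypotheses.
\end{proposition}

\begin{proof}
Let $k_{l\pm}$ enumerate the integers $1,\dots,2n-2$, and set
\[
\Gamma(x,\theta)=\sum_{l\neq i}\sum_\pm\frac{\sqrt2\,a_{l\pm}(x)}{k_{l\pm}}\sin\Big(k_{l\pm}\Big(\theta\pm\frac\lambda L\,x_l\Big)\Big).
\]
As $\lambda/L\leq\mu$, Lemma \ref{l:ibp} applies and gives $Y$, $f$ and $y$. Different harmonics are orthogonal, so
\[
\overline{\Gamma_\theta^2}=b_i,\qquad\overline{\Gamma_\theta\nabla_x\Gamma}=\lambda\sum_{l\neq i}b_l\,e_l.
\]

Let $\zeta=\zeta(D\tilde u)$ and $T=T(D\tilde u)$. By the chain rule both are $\prec_{N+2}(1,\mu)$. Define
\[
w=f\zeta+Ty=\lambda^{-1}(\Gamma\zeta+TY)(x,\lambda x_i).
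\]
The coefficients of $\Gamma\zeta+TY$ are $\prec_{N+1}(\delta^{1/2},\mu)$, which proves (1).

Since $\langle\partial_j\tilde u,w\rangle=y_j$, we have
\[
2\sym\langle D\tilde u,Dw\rangle=2\sym Dy-2\langle w,D^2\tilde u\rangle.
\]
Since $\langle\zeta,D\zeta\rangle=0$, we also have
\begin{align*}
\langle Dw,Dw\rangle={}&\nabla f\otimes\nabla f+f^2\langle D\zeta,D\zeta\rangle\\
&+2\sym\langle D(f\zeta),D(Ty)\rangle+\langle D(Ty),D(Ty)\rangle.
\end{align*}
The second term is $\prec_N(\delta\mu^2/\lambda^2,\lambda)$. The last two are $\prec_N(\delta^{3/2},\lambda)$, and $\delta^{1/2}\leq L^{-2}\leq\mu^2/\lambda^2$. Lemma \ref{l:ibp} now gives (2).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Initial short immersion and parameters}\label{ss:param}
Fix $\beta$ with $\alpha<\beta<1/(2n-1)$, and put
\[
\kappa=\tfrac14\big(1-(2n-1)\beta\big).
\]
Fix an integer $N\geq3/\kappa$. Let $r:M\to[0,\infty)$ be smooth and proper, and let $M_j=\{r\leq j+2\}$. The remaining choices are made in the following order.

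\smallskip
\emph{Frequency ratios.} Take $K$ from Proposition \ref{p:initial}, enlarged so that $K\geq1+|g^{-1}|$. Choose $\Lambda_0\leq\Lambda_1\leq\cdots$ with $\Lambda_0^{\beta/2}\geq2$. We take $\Lambda_j$ large in terms of $n$, $\beta$, $N$ and $\max_{M_j}K$, as required in Section \ref{ss:iteration}.

\smallskip
\emph{The initial map.} Choose a smooth $0<\rho\leq\rho_*$ such that
\[
\rho\leq\Lambda_{j+1}^{-4}\quad\text{on }\{r\geq j-2\},\qquad\text{for every }j\geq0.
\]
Proposition \ref{p:initial} gives $u_0$ with
\[
|u_0-\underline u|\leq\varepsilon/3,\qquad E_*:=g-u_0^*h-\rho\,\Id,\qquad|E_*|\leq\rho^2.
\]
Let $\Pi=(u_0^*h)^{-1}Du_0^th$. We take $\rho$ so small, in terms of $K$ only, that $(n+3)\rho^{1/4}\leq1$ and
\begin{equation}\label{e:good}
|P-Du_0|\leq(n+3)\rho^{1/4}\ \Longrightarrow\ |P^thP-g|\leq\frac1{2K},\quad|\Pi P-\Id|\leq\frac12.
\end{equation}
For such $P$ the form $P^thP$ has index $s$, and its inverse has norm at most $2K$. Fix a positive continuous $\eta\leq\varepsilon/3$. In the embedded case we also take $\eta$ below the function given by Lemma \ref{l:embed} for $u_0$, $\Pi$ and $K'=K+1$.

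\smallskip
\emph{The schedule.} Let $0=q_0<q_1<\cdots$ be integers with $q_{j+1}-q_j\geq n+2$, to be chosen sparse. Put $j_q=j$ for $q_j\leq q<q_{j+1}$, and define
\[
r_q=j_q-2^{-q},\qquad L_0=\Lambda_0,\qquad L_{q+1}=\min\{2L_q,\Lambda_{j_q+1}\},\qquad\lambda_q=L_0\cdots L_q.
\]
Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1/3]$ and $0$ on $[2/3,\infty)$. Set
\[
\psi_q=\psi\Big(\frac{r-r_q}{r_{q+1}-r_q}\Big),\qquad\rho_0=\rho,\qquad\rho_{q+1}=\rho_q\big(1-(1-L_q^{-2\beta})\psi_q^2\big).
\]
Thus $r_{q+1}-r_q\geq2^{-q-1}$, and
\begin{equation}\label{e:ratio}
L_q^{-2\beta}\rho_q\leq\rho_{q+1}\leq\rho_q,
\end{equation}
with equality on the left where $r\leq r_q$. If the gaps $q_{j+1}-q_j$ are large enough, then
\begin{equation}\label{e:small}
\Lambda_{j_q}\leq L_q\leq L_{q+1}\leq2L_q,\qquad\rho_q\leq L_q^{-4}\quad\text{on }M.
\end{equation}
To see the last bound, let $j=j_q$ and note that $L_q\leq\Lambda_{j+1}$. Where $r\geq j-2$ it follows from the choice of $\rho$. Where $r<j-2$ we have $\psi_p=1$ for all $p\geq q_{j-1}$, so $\rho_q\leq2^{-(q_j-q_{j-1})}$.

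Call $q$ \emph{active} if $q+n\geq q_1$. We choose the $q_j$ so large that the following hold for all active $q$, with $j=j_q$.
\begin{itemize}
\item[(a)] Every point with $r\leq j+1$ is the centre of a coordinate ball of radius $1/\lambda_{q-1}$ in $M_j$, on which $r$ oscillates by less than $2^{-q-n-2}$.
\item[(b)] On $M_j$, for $|\gamma|\leq N+2$ and $p\leq q+n$,
\[
|\partial^\gamma\psi_p|\leq(\lambda_{q-1}/L_q)^{|\gamma|},\quad|\partial^\gamma\rho|\leq\rho\lambda_{q-1}^{|\gamma|},\quad|\partial^\gamma E_*|\leq\rho^2\lambda_{q-1}^{|\gamma|}.
\]
\item[(c)] On $M_j$ we have $\lambda_q^{-1}\leq\eta$, and $|\partial^\gamma u_0|\leq\rho_{q-1}^{1/2}\lambda_{q-2}$ for $2\leq|\gamma|\leq N+1$.
\end{itemize}
This is possible for the following reason. On $M_j$ we have $|\partial^\gamma\psi_p|\leq(B_j2^p)^{|\gamma|}$, with $B_j$ independent of the schedule. For every schedule we also have
\[
\lambda_{q-1}/L_q\geq8^{q-2},\qquad\rho_{q-1}^{1/2}\lambda_{q-2}\geq\rho^{1/2}\lambda_{q-2}^{1-\beta}\geq\rho^{1/2}4^{q-1}.
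\]

The function $\rho_p/\rho$ is a product, and near each point at most one of its factors is nonconstant. Hence (b) gives
\begin{equation}\label{e:slow}
\rho_p\prec_{N+2}(\rho_p,\lambda_{q-1})\quad\text{on }M_j,\qquad p\leq q+n,
\end{equation}
with a constant depending only on $n$ and $N$. In particular each of these $\rho_p$ is comparable to a constant on the balls in (a). We use this whenever we apply \eqref{e:moll}.

\subsection{Iteration}\label{ss:iteration}
We construct smooth maps $u_q=u_0+\sum_{p<q}w_p$. Define their errors by
\[
E_q=g-(1-\psi_{q+n-2})E_*-u_q^*h-\sum_{p=q}^{q+n-1}\rho_p\,e_p\otimes e_p,
\]
and define the weights
\[
\omega_{pp}=L_p^{-\kappa}\rho_p,\qquad\omega_{pp'}=L_p^{-1-\kappa}\rho_p\quad(p<p').
\]

\smallskip
\noindent\textbf{Claim.} The $w_p$ can be chosen so that the following hold for all $p$ and $q$.
\begin{itemize}
\item[(W)] $w_p$ is supported in $\{r\leq r_{p+n}\}$, and
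\[
|\partial^\gamma w_p|\leq L_p^{2\kappa}\rho_p^{1/2}\lambda_p^{|\gamma|-1}\qquad(|\gamma|\leq N+1).
\]
The bound improves by the factor $L_p^{-1}$ if $\partial^\gamma$ involves a direction other than $e_p$.
\item[(E)] $E_q$ is supported in $\{r\leq r_{q+n-1}\}$, and for $q\leq p\leq p'\leq q+n-1$,
\[
|\partial^\gamma E_q(e_p,e_{p'})|\leq(q+n-p')\,\omega_{pp'}\lambda_{q-1}^{|\gamma|}\qquad(|\gamma|\leq N).
\]
\end{itemize}

We have $E_0=0$. If $q$ is not active, then $\psi_p\equiv0$ for $p\leq q+n-1$, so $w_q=0$ gives $E_{q+1}=0$. Now let $q$ be active, and assume (W) for $p<q$ and (E) for $q$. Write
\[
j=j_q,\quad e_i=e_q,\quad L=L_q,\quad\lambda=\lambda_q,\quad\mu=L^\kappa\lambda_{q-1},\quad U=\{r<j+1\}.
\]
The set $U$ contains $\{r\leq r_{q+n}\}$. All constants below depend only on $n$, $\beta$, $N$ and $\max_{M_j}K$. Since $L\geq\Lambda_j$, we may assume that $CL^{-\kappa}$ is as small as needed.

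\smallskip
\emph{Step 1. Bounds on $u_q$.} By (W) and \eqref{e:small}, $|Dw_p|\leq\rho_p^{1/4}$. At a given point, let $p_0$ be the first index with $r\leq r_{p_0+n}$. The $w_p$ with $p<p_0$ vanish near this point. For $p\geq p_0+n$ we have $\rho_{p+1}^{1/4}\leq\rho_p^{1/4}/2$ there. Therefore
\begin{equation}\label{e:C1}
|Du_q-Du_0|\leq\sum_{p\geq p_0}\rho_p^{1/4}\leq(n+2)\rho^{1/4}.
\end{equation}
By \eqref{e:ratio}, the quantities $L_p^{2\kappa}\rho_p^{1/2}\lambda_p^k$ for $k\geq1$, and $L_p^{2\kappa}\rho_p^{1/2}\lambda_{p-1}$, at least double when $p$ increases by one. Summing (W) and using (c), we obtain on $M_j$
\begin{equation}\label{e:hess}
\begin{aligned}
|D^{k+1}u_q|&\leq CL^{2\kappa}\rho_{q-1}^{1/2}\lambda_{q-1}^k&&(1\leq k\leq N),\\
|\partial_l\partial_{l'}u_q|&\leq CL^{2\kappa}\rho_{q-1}^{1/2}\lambda_{q-2}&&(l\neq l'),\\
|\partial_i^2u_q|&\leq CL^{2\kappa}\rho_{q-2}^{1/2}\lambda_{q-2}.
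\end{aligned}
\end{equation}
The last line uses the improved bound for $w_{q-1}$, which applies because $e_{q-1}\neq e_i$.

\smallskip
\emph{Step 2. Mollification.} On $U$ let $\tilde u$ and $\tilde E$ be the mollifications of $u_q$ and $E_q$ at scale $1/\mu$. By \eqref{e:moll}, each second derivative of $\tilde u$ obeys the corresponding bound in \eqref{e:hess}, and every further derivative costs a factor $C\mu$. Since $\kappa N\geq3$, we also get
\begin{equation}\label{e:mollerr}
D(u_q-\tilde u)\prec_N(L^{2\kappa-3}\rho_{q-1}^{1/2},\mu),\qquad(E_q-\tilde E)\,e_i\prec_N(L^{-3}\rho_q,\mu).
\end{equation}
With \eqref{e:C1} this shows that $P=D\tilde u$ satisfies \eqref{e:good}. Since $L^{2\kappa}\rho_{q-1}^{1/2}\leq1$, we have $D\tilde u\prec_{N+2}(1,\mu)$. Finally, (E) and \eqref{e:moll} give
\begin{equation}\label{e:Etilde}
\tilde E_{ii},\ L\tilde E_{il}\prec_{N+2}(L^{-\kappa}\rho_q,\mu)\qquad(l\ne i).
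\end{equation}

\smallskip
\emph{Step 3. The amplitudes.} Let $\chi=\psi_{q+n-1}$. By (a) and (E), $\chi=1$ on the support of $\tilde E$. We can write
\[
\rho_q-\rho_{q+n}=\chi^2\tau\rho_q,\qquad\tfrac12\leq\tau\leq1,\qquad\tau\prec_{N+2}(1,\mu).
\]
Indeed, take $\tau=1-\rho_{q+n}/\rho_q$ where $\chi=1$, and $\tau=1-L_{q+n-1}^{-2\beta}$ where $r\geq r_{q+n-1}$. The two formulas agree on the overlap. For $l\neq i$ define
\[
a_{l\pm}=\chi\Big(\frac{\tau\rho_q+\tilde E_{ii}}{2(n-1)}\pm\frac L2\tilde E_{il}\Big)^{1/2}.
\]
By \eqref{e:Etilde} the bracket lies between $\rho_q/(8n)$ and $\rho_q$. With \eqref{e:slow} it follows that $a_{l\pm}$ is smooth and $a_{l\pm}\prec_{N+2}(\rho_q^{1/2},\mu)$.

Apply Proposition \ref{p:step} with $\delta=\rho_q$, and let $w_q=w$. Here
\[
b_i=\rho_q-\rho_{q+n}+\tilde E_{ii},\qquad b_l=\tilde E_{il}.
\]
Since $\mu/\lambda=L^{\kappa-1}$ and $C\leq L^\kappa$, part (1) of that proposition gives (W) for $p=q$.

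\smallskip
\emph{Step 4. The new error.} Let $E_q'$ be $E_q$ with its $i$-th row and column replaced by zeros. Part (2) of Proposition \ref{p:step} gives
\[
E_{q+1}=E_q'+Z,\qquad Z=2\langle w,D^2\tilde u\rangle+R'.
\]
Here $R'$ is the sum of four terms:
\begin{itemize}
\item $-R$;
\item the $i$-th row and column of $E_q-\tilde E$;
\item $-2\sym\langle D(u_q-\tilde u),Dw\rangle$;
\item $(\psi_{q+n-1}-\psi_{q+n-2})E_*$.
\end{itemize}
All of $Z$ is supported in $\{r\leq r_{q+n}\}$. On the support of the fourth term we have $r\geq r_q$, so $\rho=\rho_q\leq L^{-4}$ there. Using (b), \eqref{e:mollerr} and $\rho_{q-1}\leq L^{2\beta}\rho_q$, we find
\[
R'\prec_N(L^{2\kappa-2}\rho_q,\lambda).
\]
Now $w\prec_N(\rho_q^{1/2}/\lambda,\lambda)$. Combining this with \eqref{e:hess} gives the upper bounds in the table below. For $q+1\leq p\leq p'\leq q+n$, the middle column contains a weight $m$ with $Z(e_p,e_{p'})\prec_N(m,\lambda)$. The last column is a lower bound for $C\omega_{pp'}$, obtained from \eqref{e:ratio} and \eqref{e:small}.
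\[
\begin{array}{l|c|c}
\text{entry}&m&\text{lower bound for }C\omega_{pp'}\\ \hline
p=p'<q+n&L^{2\kappa+\beta-1}\rho_q&L^{-\kappa-2(n-1)\beta}\rho_q\\
p<p'&L^{2\kappa+\beta-2}\rho_q&L^{-1-\kappa-2(n-1)\beta}\rho_q\\
p=p'=q+n&L^{2\kappa+2\beta-2}\rho_q&L^{-\kappa-2n\beta}\rho_q
\end{array}
\]
In the first two rows the quotient of the two columns is $L^{3\kappa+(2n-1)\beta-1}=L^{-\kappa}$. In the third it is $L^{3\kappa+2(n+1)\beta-2}\leq L^{-5\kappa}$, because $n+1\leq2n-1$. Hence
\[
|\partial^\gamma Z(e_p,e_{p'})|\leq\omega_{pp'}\lambda_q^{|\gamma|}\qquad(|\gamma|\leq N).
\]
If $p'=q+n$, then $E_q'(e_p,e_{p'})=0$. If $p'<q+n$, the factor $q+n-p'$ in (E) increases by one. In both cases (E) holds for $q+1$, and the claim is proved.

\subsection{Convergence}
Fix a closed coordinate ball. For large $p$ we have $\psi_p=1$ on it, so $\rho_p\leq C\lambda_{p-1}^{-2\beta}$ there, with $C$ now depending on the ball. Interpolating in (W) gives
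\[
\|w_p\|_{C^{1,\alpha}}\leq CL_p^{2\kappa+\alpha}\lambda_{p-1}^{\alpha-\beta}.
\]
Because $L_{p+1}\leq2L_p$, for every $k$ we have $\lambda_{p-1}\geq c_kL_p^k$ when $p\geq k$. Also $\lambda_{p-1}\geq8^p$. So the right-hand side is summable, and $u_q$ converges in $C^{1,\alpha}_{\mathrm{loc}}$ to a map $u$.

Locally uniformly, $\rho_q\to0$, $\psi_q\to1$ and $E_q\to0$. The definition of $E_q$ therefore gives $u^*h=g$. In particular $u$ is an immersion. By (W) and (c), $|w_p|\leq\rho_p^{1/4}\eta$. Summing as in \eqref{e:C1} yields $|u-u_0|\leq\eta$, and so $|u-\underline u|<\varepsilon$. In the embedded case, \eqref{e:C1}, \eqref{e:good} and Lemma \ref{l:embed} show that $u$ is a proper embedding. \qed

\section{Proofs of Theorem \ref{t:necessary} and the corollaries}\label{s:rest}

\subsection{Shortness of limits}

\begin{proof}[Proof of Theorem \ref{t:necessary}]
Work in a chart centred at a point where $u$ is differentiable. Let $g'>g(0)$ be a constant nondegenerate form of index $s$. Choose linear coordinates $x=(x^+,x^-)$ in which $g'(x,x)=|x^+|^2-|x^-|^2$, and a ball $\overline B_R$ on which $g\leq g'$. Define
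\[
\Phi_k=(x^+,u_k^-):\overline B_R\to\R^n,\qquad\Theta_k=(x^-,u_k^+),
\]
and define $\Phi$ and $\Theta$ in the same way from $u$. The inequality $u_k^*h\leq g'$ says that $|D\Theta_kX|\leq|D\Phi_kX|$ for all $X$. Hence
\[
|X|^2\leq|D\Phi_kX|^2+|D\Theta_kX|^2\leq2|D\Phi_kX|^2.
\]
So $\Phi_k$ is a local diffeomorphism, and the lift of a segment is at most $\sqrt2$ times as long as the segment.

Lifting the rays from $\Phi_k(0)$ gives a $C^1$ right inverse $\Psi_k$ of $\Phi_k$ on the ball $B_{R/2}(\Phi_k(0))$. It takes values in $B_R$ and sends the centre to $0$. It is $\sqrt2$-Lipschitz, and $\Theta_k\circ\Psi_k$ is $1$-Lipschitz.

A subsequence of the $\Psi_k$ converges uniformly on $B_{R/4}(\Phi(0))$ to a map $\Psi$. Then $\Phi\circ\Psi=\mathrm{id}$, $\Psi(\Phi(0))=0$, and $\Theta\circ\Psi$ is $1$-Lipschitz. By invariance of domain, the image of $\Psi$ is a neighbourhood of $0$. For $x$ in this image, $|\Theta(x)-\Theta(0)|\leq|\Phi(x)-\Phi(0)|$, that is,
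\[
\langle u(x)-u(0),u(x)-u(0)\rangle\leq g'(x,x).
\]
Thus $u^*h\leq g'$ at $0$. Now let $g'\to g(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:closure}]
Necessity is Theorem \ref{t:necessary}. If $u$ is a short immersion and $0<t<1$, then $((1-t)u^+,(1+t)u^-)$ is a strictly short immersion. It tends to $u$ locally uniformly as $t\to0$. Being a strictly short immersion is an open condition in the fine $C^1$ topology, so we may smooth this map and apply Theorem \ref{t:main}.
\end{proof}

\subsection{Spacetimes}
We use the standard loop lemma of convex integration; see \cite[\S2.4]{Gromov} and \cite{DMN}.

\begin{lemma}\label{l:loop}
Let $X\subset\R^n$ be an open ball, $B\in C_c^\infty(X,\R^d)$, and $\Omega\subset X\times\R^d$ an open set. Suppose that every fibre $\Omega_x$ is connected, contains $B(x)$, and has $0$ in its convex hull. Then there is $\gamma\in C_c^\infty(X\times\mathbb S^1,\R^d)$ such that every loop $\gamma(x,\cdot)$ lies in $\Omega_x$ and has mean zero.
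\end{lemma}

\begin{proof}[Proof of Corollary \ref{c:spacetime}]
Clearly (2) implies (1). Assume (1). Then $M$ is parallelizable by Lemma \ref{l:chart}. For $T=2u^-$, the form
\[
g+dT^2=|du^+|^2+3(du^-)^2
\]
is positive definite. This is equivalent to $g^{-1}(dT,dT)<-1$, which persists after smoothing $T$ in the fine $C^1$ topology. So (3) holds.

Assume (3). Let $T$ be twice a steep function, so that $\bar g=g+dT^2$ is Riemannian, and let $\mathcal E=\ker dT$. We construct a smooth $f:M\to\R^n$ such that $df$ is injective on $\mathcal E$ and $|df|_{\bar g}<1$. Then $(f,T)$ is a strictly short immersion into $\R^{n+1}_1$, and Theorem \ref{t:main} gives (2).

Take a parallelization $A_0:TM\to\R^n$ and write it as $\sum_{m\geq1}B_m\otimes d\phi_m$. Here $B_m$ is compactly supported in a coordinate ball $X_m$, these balls are locally finite, and $\phi_m$ is a smooth function on $X_m$ with $|d\phi_m|_{\bar g}\leq1$. After multiplying $A_0$ by a small positive function we may assume $\sum|B_m|<1/2$. Starting from $f_0=0$, we define maps $f_m$ such that
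\[
A_m=df_m+\sum_{m'>m}B_{m'}\otimes d\phi_{m'}
\]
is injective on $\mathcal E$.

Given $f_{m-1}$ and $x\in X_m$, let $\Omega_x$ be the set of $v\in\R^n$ with $|v|<|B_m(x)|+2^{-m-2}$ for which $A_{m-1}+(v-B_m)\otimes d\phi_m$ is injective on $\mathcal E_x$. Since $\mathcal E$ has rank $n-1$, injectivity fails only on an affine subspace of codimension two, or not at all. So Lemma \ref{l:loop} applies. Put
\[
f_m=f_{m-1}+\frac1\lambda\int_0^{\lambda\phi_m}\gamma(x,\theta)\,d\theta.
\]
Then $A_m=A_{m-1}+(\gamma-B_m)\otimes d\phi_m+O(\lambda^{-1})$. For large $\lambda$ this is injective on $\mathcal E$, and $|df_m-df_{m-1}|_{\bar g}\leq|B_m|+2^{-m-1}$. The sequence is locally eventually constant, and its limit is the required map $f$.

Finally, let $(M,g)$ be orientable, globally hyperbolic and four-dimensional. By \cite{MS}, $M$ is diffeomorphic to $\R\times\Sigma$, with $\Sigma$ a Cauchy surface and with a steep function $t$ as the first coordinate. Orientable three-manifolds are parallelizable, so (3) holds. Suppose in addition that $\Sigma$ is compact and that $F:\Sigma\to\R^4$ is a smooth embedding. Choose a smooth function $c(t)>0$ such that $c$ and $c'$ decay sufficiently fast and are sufficiently small. Then $(c(t)F,2t)$ is a strictly short proper embedding, and the last assertion of Theorem \ref{t:main} applies.
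\end{proof}

\end{document}
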